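\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.4in, right=1.4in, top=1.2in, bottom=1.5in]{geometry}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\begin{large}
AN ELEMENTARY PROOF OF THE LOG-CONCAVITY\\ OF SECTIONS OF THE CROSS-POLYTOPE
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{footnotesize}
\begin{center}
\parbox{0.75\textwidth}{
\noindent\textbf{Abstract.}
Nayar and Tkocz proved that the volume of a central section of a diagonally dilated cross-polytope is a log-concave function of the logarithms of the dilation factors. We give a short proof which uses only calculus. It also yields the equality cases and extends to the balls $B_p^n$ with $0<p\leq 2$.
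}
\end{center}

\bigskip

\noindent {\em 2020 Mathematics Subject Classification.} Primary 52A40; Secondary 60E15

\noindent {\em Key words.} cross-polytope, central sections, strong B-inequality, correlation inequalities
\end{footnotesize}

\bigskip

\section{Introduction}

Fix a subspace $H$ of $\R^n$, with Lebesgue measure $\vol_H$, and stretch a convex body by the factors $e^{t_1},\ldots,e^{t_n}$ along the coordinate axes. Is the volume of its section by $H$ log-concave in $t=(t_1,\ldots,t_n)$? For the cube, this question is a form of the logarithmic Brunn-Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} (see \cite{NT,Sar}), a proof of which was recently announced in \cite{OAI}. For the cross-polytope $B_1^n=\{x\in\R^n,\ |x_1|+\ldots+|x_n|\leq 1\}$, the answer was found by Nayar and Tkocz \cite{NT}.

\begin{theorem}[Nayar and Tkocz]\label{thm:main}
For every subspace $H$ of $\R^n$, the function
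\[
V(t)=\vol_H\left(\diag(e^{t_1},\ldots,e^{t_n})B_1^n\cap H\right)
\]
is log-concave on $\R^n$.
\end{theorem}

Their argument, which builds on \cite{ENT}, has four ingredients: the representation of the two-sided exponential law as a Gaussian mixture, a formula for $V$ as an average of negative powers of determinants, the log-convexity of these determinants, and the Pr\'ekopa-Leindler inequality. The shortest earlier proof known to us is the same argument run with the more direct volume formula from Section 4 of \cite{NT}, and it still needs all four.

The proof below needs none of them and quotes no inequality. The mixed second derivatives of $\log V$ are covariances, and the substitution $(x,y)\mapsto(x+y,x-y)$ turns each of these into the integral of a square. Since the rows of the Hessian sum to zero by scaling, nothing more is required.

Proving a correlation inequality by passing to the sum and the difference of two independent copies is Ginibre's method \cite{Gin}, and Lemma \ref{lm:cov} is an inequality of his type. Brascamp and Lieb \cite{BL} used the same rotation in their proof of the Gaussian B-inequality (see the accounts in \cite{CE,CLR}), and related correlation inequalities for Gaussian mixtures were obtained by Sellke \cite{Sel}. The last step is the usual diagonal dominance argument. Our contribution is the observation that these two classical devices suffice for Theorem \ref{thm:main}.

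Section \ref{sec:proofs} contains the whole proof. The other two sections record by-products: the equality cases, and the range $1<p<2$ of the conjecture from \cite{NT} that $B_1^n$ may be replaced with $B_p^n$ for every $p>1$.

\section{Proofs}\label{sec:proofs}

Throughout, $k=\dim H\geq 1$ (for $H=\{0\}$ the function $V$ is constant), and $x_1,\ldots,x_n$ are the standard coordinates in $\R^n$ of a point $x\in H$.

\subsection{An auxiliary result}

\begin{lemma}\label{lm:cov}
Let $a_1,\ldots,a_n>0$ and let $X$ be a random vector in $H$ with density $Z^{-1}e^{-\sum a_l|x_l|}$, where $Z$ is the normalising constant. Then $\Cov(|X_i|,|X_j|)\geq 0$ for all $i,j$.
\end{lemma}

\begin{proof}
Expanding the product shows that
\begin{equation}\label{eq:double}
2Z^2\Cov(|X_i|,|X_j|)=\int_H\int_H\big(|x_i|-|y_i|\big)\big(|x_j|-|y_j|\big)e^{-\sum a_l(|x_l|+|y_l|)}\dd x\dd y.
\end{equation}
Substitute $u=x+y$ and $w=x-y$. This is a linear bijection of $H\times H$ with $\dd u\dd w=2^k\dd x\dd y$, and in each coordinate
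\[
|x_l|-|y_l|=\sgn(u_lw_l)\min\{|u_l|,|w_l|\},\qquad |x_l|+|y_l|=\max\{|u_l|,|w_l|\}.
\]
Put $\sigma_s(z)=\sgn(z)\1_{\{|z|>s\}}$. Let $Q_R$ be the random box $\prod_l[-R_l,R_l]$, where the $R_l$ are independent with $\p{R_l\geq s}=e^{-a_ls}$ for $s\geq0$. The two identities give
\[
|x_l|-|y_l|=\int_0^\infty\sigma_s(u_l)\sigma_s(w_l)\dd s,\qquad
e^{-\sum a_l(|x_l|+|y_l|)}=\E\,\1_{Q_R}(u)\1_{Q_R}(w).
\]
When these are inserted in \eqref{eq:double}, the integrals over $u$ and $w$ separate and are equal:
\begin{equation}\label{eq:square}
2^{k+1}Z^2\Cov(|X_i|,|X_j|)=\E\int_0^\infty\!\!\int_0^\infty\left(\int_{H\cap Q_R}\sigma_s(u_i)\sigma_{s'}(u_j)\dd u\right)^2\dd s\dd s'\geq 0.
\end{equation}
Fubini's theorem applies, because replacing $\sigma$ by $|\sigma|$ only replaces the integrand of \eqref{eq:double} by its absolute value, which is integrable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

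The body $\diag(e^{t_1},\ldots,e^{t_n})B_1^n$ is the unit ball of the norm $N(x)=\sum e^{-t_l}|x_l|$, so
\[
\int_He^{-N(x)}\dd x=\int_0^\infty e^{-s}\vol_H\{x\in H,\ N(x)\leq s\}\dd s=k!\,V(t).
\]
The exponential decay allows us to differentiate in $t$ under the first integral. Thus $V$ is smooth, and the Hessian $(A_{ij})$ of $\log V$ at $t$ satisfies
\[
A_{ij}=e^{-t_i-t_j}\Cov(|X_i|,|X_j|)\geq 0\qquad\text{for } i\neq j,
\]
by Lemma \ref{lm:cov} with $a_l=e^{-t_l}$. By scaling, $\log V(t_1+s,\ldots,t_n+s)=\log V(t)+ks$, and differentiating in $s$ and $t_i$ gives $\sum_jA_{ij}=0$ for each $i$. Hence, for every $c\in\R^n$,
\begin{equation}\label{eq:hess}
\sum_{i,j}A_{ij}c_ic_j=-\sum_{i<j}A_{ij}(c_i-c_j)^2\leq 0,
\end{equation}
so $\log V$ is concave. \hfill$\square$

\section{Equality cases}

Formulas \eqref{eq:square} and \eqref{eq:hess} are exact, so they also tell us when the concavity is strict.

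\begin{proposition}
Let $t,c\in\R^n$ and $D=\diag(c_1,\ldots,c_n)$. The function $s\mapsto\log V(t+sc)$ is affine if $DH\subset H$. Otherwise its second derivative is negative everywhere.
\end{proposition}

\begin{proof}
If $DH\subset H$, then $e^{sD}$ maps $H$ onto itself and multiplies $\vol_H$ by $e^{s\,\mathrm{tr}(D|_H)}$, which gives the first claim.

Suppose now that the second derivative vanishes at some point, and take $i,j$ with $c_i\neq c_j$. By \eqref{eq:hess}, $A_{ij}=0$ at that point, so the inner integral in \eqref{eq:square} vanishes for almost all $R,s,s'$. Since $\int_0^\infty\sigma_s(z)\dd s=z$, we get $\int_{H\cap Q_r}u_iu_j\dd u=0$ for almost all $r\in(0,\infty)^n$. Integrating this against $\prod_l r_le^{-r_l^2/2}\dd r$ yields
\[
0=\int_Hu_iu_je^{-\sum u_l^2/2}\dd u=(2\pi)^{k/2}P_{ij},
\]
where $P$ is the matrix of the orthogonal projection onto $H$. Thus $(c_i-c_j)P_{ij}=0$ for all $i,j$. This says that $D$ commutes with $P$, so $DH\subset H$.
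\end{proof}

\section{Sections of other balls}

Let $B_p^n=\{x\in\R^n,\ \sum|x_l|^p\leq1\}$. Recall that a real symmetric kernel $K$ is positive semidefinite if all the finite matrices $(K(z_\alpha,z_\beta))_{\alpha,\beta}$ are. This class contains the kernels $f(u)f(w)$, and it is closed under nonnegative combinations, pointwise limits and, by Schur's product theorem, products.

\begin{theorem}\label{thm:p}
Theorem \ref{thm:main} remains true with $B_p^n$ in place of $B_1^n$ for every $0<p\leq2$.
\end{theorem}

\begin{proof}
The volume of the section equals $\Gamma(1+k/p)^{-1}\int_He^{-\sum a_l|x_l|^p}\dd x$ with $a_l=e^{-pt_l}$, and it scales as before. So it is enough to show that $\Cov(|X_i|^p,|X_j|^p)\geq0$ when $X$ has density proportional to $e^{-\sum a_l|x_l|^p}$ on $H$. Write this covariance as in \eqref{eq:double} and substitute $x=u+w$, $y=u-w$. The integrand becomes a product of kernels of the two types
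\[
|u_l+w_l|^p-|u_l-w_l|^p\qquad\text{and}\qquad e^{-a_l(|u_l+w_l|^p+|u_l-w_l|^p)}.
\]
Both are positive semidefinite. For $p=2$ they are $4u_lw_l$ and $e^{-2a_lu_l^2}e^{-2a_lw_l^2}$. For $p<2$ we have, by scaling, $|z|^p=\int_0^\infty(1-\cos\xi z)\dd\nu(\xi)$ with $\dd\nu=C_p\xi^{-1-p}\dd\xi$ and $C_p>0$. Consequently,
\begin{align*}
|u_l+w_l|^p-|u_l-w_l|^p&=2\int_0^\infty\sin\xi u_l\,\sin\xi w_l\dd\nu(\xi),\\
|u_l+w_l|^p+|u_l-w_l|^p&=2|u_l|^p+2|w_l|^p-2\int_0^\infty(1-\cos\xi u_l)(1-\cos\xi w_l)\dd\nu(\xi).
\end{align*}
The first line settles the first type. The second line shows that a kernel of the second type is $e^{-2a_l|u_l|^p}e^{-2a_l|w_l|^p}$ times the exponential of a positive semidefinite kernel, and we expand that exponential in its power series.

The integrand is therefore a continuous, integrable, positive semidefinite kernel on $H\times H$. For every cube $C$ in $H$, its Riemann sums over $C\times C$, taken with the same grid in both variables, are nonnegative. Letting $C$ increase to $H$ shows that its integral is nonnegative.
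\end{proof}

The statement for every $p>0$ would also follow from the case of the cube announced in \cite{OAI} (compare Section 4 of \cite{Sar}). Indeed, $\int_He^{-\sum|e^{-t_l}x_l|^p}\dd x$ is the integral of $\vol_H(\diag(e^{t_1+s_1},\ldots,e^{t_n+s_n})[-1,1]^n\cap H)$ against the log-concave density $\prod_l p\exp(ps_l-e^{ps_l})$, so the Pr\'ekopa-Leindler inequality applies. Nothing in this note depends on that result.

\end{document}
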